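\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Prd}{\mathscr{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\ADE}{\mathrm{ADE}}
\newcommand{\bb}{\mathrm{bb}}
\newcommand{\bs}{\backslash}
\newcommand{\dbs}{\bs\!\!\bs}

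\title{Periods and compactified moduli of sextic curves with simple singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Yu, Zheng and Zhong on equisingular families of plane sextics with simple singularities. The theorem identifies the moduli space of each family with an arrangement complement in an arithmetic quotient of type IV, and its GIT compactification with a Looijenga compactification. The first identification is obtained by a connectedness argument, and the second by restricting one Poincar\'e series. A fixed point count shows that the orbifold structures agree whenever the total Milnor number is at most $15$. This includes all nodal sextics, and the bound is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec: intro}

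Families of plane curves with prescribed singularities have been studied since Severi \cite{Sev21}. Degree six is special, because the double plane branched along a sextic with simple singularities resolves to a K3 surface, to which the Torelli theorem \cite{PS71,BR75} applies. Shah \cite{Sha80} analysed the GIT quotient of the space of all sextics together with its period map, and Looijenga \cite{Loo03} recovered this quotient from a hyperplane arrangement in the period domain.

The individual equisingular families were described in terms of lattices by Urabe \cite{Ura88}, Yang \cite{Yan96} and Degtyarev \cite{Deg08a}. Their compactified moduli spaces were identified by Yu and Zheng \cite{YZ23} for nodal curves, and by Yu, Zheng and Zhong \cite{YZZ25} in general. The purpose of this paper is to give a simpler proof of the main theorem of \cite{YZZ25}.

We record the singularities of a sextic by the direct sum $R$ of the corresponding ADE root lattices. Its rank $\mu$ is the total Milnor number. A \emph{singular type} $T$ is an irreducible component $\PP\calV_T$ of the variety of sextics with a given $R$. It has a moduli space $\calM_T=\PGL(3)\bs\PP\calV_T$ and a GIT compactification $\widehat{\calM}_T$, see \S\ref{subsec: families}.

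The cohomology lattice of the K3 surface of a curve of type $T$ contains the pullback $H$ of a line, and a copy $L$ of $R$ based by the set $\Delta$ of exceptional curves. Let $Q$ be the orthogonal complement of $H$ and $L$, and let $\DD_T$ be its type IV domain. The isometries preserving $H$, $\Delta$ and $\DD_T$ act on $Q$ through an arithmetic group $\Gamma_T$, and periods define the \emph{occult period map}
\[
\Prd_T\colon\calM_T\to\Gamma_T\bs\DD_T .
\]
The roots of $H^\perp$ outside $L$ cut out an arrangement $\calH_T$ in $\DD_T$. Those of divisibility two cut out a subarrangement $\calH_T^*$. We write $P\Gamma_T=\Gamma_T/\{\pm1\}$.

\begin{thm}
\label{thm: main}
Let $T$ be any singular type of sextic curves with simple singularities.
\begin{enumerate}[(i)]
\item The map $\Prd_T$ is an algebraic open embedding with image $\Gamma_T\bs(\DD_T-\calH_T)$.
\item It extends to an isomorphism from $\widehat{\calM}_T$ onto the Looijenga compactification $\overline{\Gamma_T\bs\DD_T}^{\calH_T^*}$ of $\Gamma_T\bs(\DD_T-\calH_T^*)$.
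\item If $\mu\le15$, and in particular if $T$ is nodal, it induces an isomorphism of orbifolds $\calM_T\cong P\Gamma_T\bs(\DD_T-\calH_T)$.
\end{enumerate}
\end{thm}

\begin{rmk}
Parts (i), (ii) and the nodal case of (iii) make up \cite[Theorem 1.1]{YZZ25}. Whether (iii) holds for other types is asked at the end of \cite[\S6]{YZZ25}. It fails for $R=E_8^{2}$, where $\mu=16$, see \S\ref{sec: example}.
\end{rmk}

We now describe the proof and compare it with the original one. Like \cite{YZZ25}, we use the smoothness of equisingular families, the Torelli theorem, the constructions of Baily--Borel and Looijenga, and the Shah--Looijenga theorem on the space of all sextics. No result of \cite{YZZ25,YZ20,YZ23} is used.

In \cite{YZZ25}, part (i) is proved by rebuilding a sextic from each period point, and then deforming it by means of semiregularity and Artin approximation. The Shah--Looijenga theorem enters only afterwards. We apply that theorem first, since it already provides a sextic depending continuously on the period. The set $\DD_T-\calH_T$ is connected and the root lattice is constant on it, so all the resulting sextics have type $T$. The remaining ingredient is the transitivity of the Weyl group on bases, which is used in the same way in \cite[\S4.2]{YZZ25}. The underlying description of equisingular families by periods is due to Urabe and Degtyarev.

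Part (ii) is deduced in \cite{YZZ25} from the functoriality theorem for Looijenga compactifications \cite[Theorem A.13]{YZ20}, after computing a generic stabilizer and a normalizer. We replace the theorem and the computations by the series
\[
E(z)=\sum_{r}(r,z)^{-k},
\]
where $r$ runs over the roots of $H^\perp$ of divisibility two. Series of this shape are Looijenga's source of meromorphic automorphic forms \cite[\S7]{Loo03}. Our observation is that this one series works for every $T$. Together with fixed holomorphic forms, it defines finite morphisms $\Phi$ and $\Phi_T$ in the following diagram, in which $\Prd$ is the Shah--Looijenga isomorphism.
\begin{equation}
\label{diagram}
\begin{tikzcd}
\widehat{\calM}_T \arrow[d,"j_T"'] & \calM_T \arrow[l,hook'] \arrow[r,hook,"\Prd_T"] & \overline{\Gamma_T\bs\DD_T}^{\calH_T^*} \arrow[d,"\Phi_T"] \\
\overline{\calM} \arrow[r,"\Prd","\cong"'] & \overline{\Gamma\bs\DD}^{\calH_\infty} \arrow[r,"\Phi"] & \PP^m
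\end{tikzcd}
\end{equation}
The only estimate needed at the boundary is that a polynomial with no zero in the upper half plane is nondecreasing in modulus along vertical rays. The two upper corners of \eqref{diagram} are normal, finite over $\PP^m$ and share an open set, so they are isomorphic. This last step is adapted from \cite{YZ20,YZ23}.

For nodal types, part (iii) is proved in \cite{YZZ25} from explicit generators of the Picard lattice, with a case analysis of the components of the curve. We count fixed points instead. An obstruction to (iii) is a symplectic automorphism of finite order, as in Degtyarev's work on stable symmetries \cite{Deg08b}. It has at least $24-\mu$ fixed points, whereas the count of Nikulin and Mukai \cite{Nik79,Muk88} allows at most $8$.

Section \ref{sec: K3} collects standard facts. The three parts of Theorem \ref{thm: main} are proved in \S\ref{sec: period}, \S\ref{sec: compactification} and \S\ref{sec: orbifold}, and \S\ref{sec: example} contains the example.

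\section{Simple Sextics and Their K3 Covers}
\label{sec: K3}

Throughout, a \emph{sextic} is a reduced complex plane curve of degree six with at worst simple singularities. A \emph{root} is a lattice vector of square $-2$. Topological terms refer to the classical topology unless stated otherwise.

\subsection{Equisingular Families and Their Quotients}
\label{subsec: families}

Let $\calV$ be the space of ternary forms of degree six and let $\overline{\calM}=\SL(3)\dbs\PP\calV$. Sextics are stable \cite{Sha80}. Hence $\PGL(3)$ acts properly on the set of sextics, and the orbit space $\calM^{\ADE}$ is open in $\overline{\calM}$.

The sextics with a given root lattice $R$ form a smooth locally closed subvariety of $\PP\calV$ \cite[Proposition 2.1 and Corollary 5.1(b)]{GL96}. Its irreducible components $\PP\calV_T$ are therefore its connected components.

By definition, $\widehat{\calM}_T$ is the GIT quotient by $\SL(3)$ of the normalization of the closure of $\PP\calV_T$, polarized by the pullback of $\mathcal{O}(1)$. It is an irreducible normal projective variety, and $\calM_T$ is a Zariski open subset of it. A finite equivariant morphism, with the polarization pulled back, induces a finite morphism of GIT quotients (see \cite[Chapter 1, \S5]{MFK94}). So there is a finite morphism
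\[
j_T\colon\widehat{\calM}_T\to\overline{\calM}.
\]
On $\calM_T$ it is an inclusion of sets of orbits, and in particular it is injective there.

\begin{lem}
\label{lem: connected}
If all sextics in a connected subset of $\calM^{\ADE}$ have the same root lattice $R$, then they have the same singular type.
\end{lem}
\begin{proof}
The variety of sextics with root lattice $R$ is the disjoint union of its invariant open subsets $\PP\calV_T$. The quotient map is open, so the image of this variety in $\calM^{\ADE}$ is the disjoint union of the relatively open subsets $j_T(\calM_T)$.
\end{proof}

\subsection{The K3 Surface of a Sextic}

For a sextic $Z$, let $\widehat{X}_Z$ be the double plane branched along $Z$, and let $X_Z$ be its minimal resolution. This is a K3 surface with a covering involution $\iota$. In $H^2(X_Z,\ZZ)$ we have the pullback $H_Z$ of a line and the set $\Delta_Z$ of exceptional curves. The latter is a base of a root lattice $L_Z$, whose irreducible summands are the types of the singular points of $Z$ \cite[III, \S7]{BHPV04}. Let $Q_Z$ be the orthogonal complement of $H_Z$ and $L_Z$.

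\begin{lem}
\label{lem: K3}
Let $Z$ and $Z'$ be sextics.
\begin{enumerate}[(a)]
\item Every root orthogonal to $H_Z$ and $H^{2,0}(X_Z)$ lies in $L_Z$.
\item The involution $\iota$ acts on $Q_Z$ as $-1$.
\item A Hodge isometry $H^2(X_Z,\ZZ)\to H^2(X_{Z'},\ZZ)$ taking $H_Z$ to $H_{Z'}$ and $\Delta_Z$ onto $\Delta_{Z'}$ is induced by a unique isomorphism $X_Z\to X_{Z'}$. This isomorphism covers a projective transformation taking $Z$ to $Z'$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Such a root is a divisor class, and is effective up to sign by Riemann--Roch. It has degree zero against $H_Z$, so it is supported on exceptional curves.

(b) We have $H^2(\widehat{X}_Z,\QQ)=L_Z^\perp\otimes\QQ=\QQ H_Z\oplus(Q_Z\otimes\QQ)$. The $\iota$-invariant part of this space is $H^2(\PP^2,\QQ)=\QQ H_Z$.

(c) Let $\beta_Z\in L_Z\otimes\QQ$ have product $1$ with each element of $\Delta_Z$. It is relatively ample over $\widehat{X}_Z$, so $aH_Z+\beta_Z$ is ample for $a\gg0$. The isometry sends this class to $aH_{Z'}+\beta_{Z'}$. By the Torelli theorem \cite[VIII, \S11]{BHPV04}, a Hodge isometry taking an ample class to an ample class comes from a unique isomorphism. That isomorphism identifies the linear systems $|H_Z|$ and $|H_{Z'}|$, which define the maps to $\PP^2$.
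\end{proof}

\subsection{Periods in Degree Two}

Fix a K3 lattice $\Lambda$ and a vector $H\in\Lambda$ of square $2$. The lattice $H^\perp$ has signature $(2,19)$ and discriminant group $\ZZ/2$. Let $\DD$ be one of the two components of
\[
\{[z]\in\PP(H^\perp\otimes\CC)\mid (z,z)=0,\ (z,\bar z)>0\},
\]
and let $\Gamma\subset\Or(\Lambda)$ be the stabilizer of $H$ and $\DD$. Let $S$ be the set of roots $r\in H^\perp$ of divisibility two, that is, with $(r,H^\perp)=2\ZZ$. Let $\calH_\infty\subset\DD$ be the union of the hyperplanes $r^\perp$ for $r\in S$.

A \emph{marking} of a sextic $Z$ is an isometry $\phi\colon H^2(X_Z,\ZZ)\to\Lambda$ such that $\phi(H_Z)=H$ and the \emph{period} $\phi(H^{2,0}(X_Z))$ lies in $\DD$. Markings exist and are unique up to $\Gamma$.

\begin{thm}[{Shah \cite{Sha80}, Looijenga \cite[Theorem 8.6]{Loo03}}]
\label{thm: SL}
Sending a sextic to its period defines an isomorphism $\Prd\colon\calM^{\ADE}\to\Gamma\bs(\DD-\calH_\infty)$. It extends to an isomorphism $\overline{\calM}\cong\overline{\Gamma\bs\DD}^{\calH_\infty}$.
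\end{thm}

For $\omega\in\DD$, let $L(\omega)$ be the lattice generated by the roots of $H^\perp$ orthogonal to $\omega$. By Lemma \ref{lem: K3}(a),
\begin{equation}
\label{eq: roots}
L(\omega)=\phi(L_Z)\qquad\text{if $\omega$ is the period of $(Z,\phi)$.}
\end{equation}

\section{The Occult Period Map and Its Image}
\label{sec: period}

\subsection{The Domain, the Group and the Map}

Fix a singular type $T$, a sextic $Z_0$ of type $T$, and a marking of $Z_0$ with period $\omega_0$. Let $\Delta$, $L$, $Q$ be the images in $\Lambda$ of $\Delta_{Z_0}$, $L_{Z_0}$, $Q_{Z_0}$. Put
\[
\DD_T=\DD\cap\PP(Q\otimes\CC),\qquad G_T=\{g\in\Gamma\mid g\Delta=\Delta\},
\]
and let $\Gamma_T$ be the image of $G_T$ in $\Or(Q)$. The inclusion of domains induces a map $\pi_T\colon\Gamma_T\bs\DD_T\to\Gamma\bs\DD$.

The domain $\DD_T$ is connected of dimension $19-\mu$. The group $\Gamma_T$ is arithmetic, because an isometry of $Q$ acting trivially on $Q^\vee/Q$ extends to $\Lambda$ by the identity on $Q^\perp$. It contains $-1$ by Lemma \ref{lem: K3}(b).

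Let $\calH_T$ be the union of the sets $r^\perp\cap\DD_T$ over the roots $r\in H^\perp-L$, and let $\calH_T^*$ be the union over those which belong to $S$. By \eqref{eq: roots}, none of these sets contains $\omega_0$. The nonempty ones are defined by vectors of $Q^\vee$ with square in $[-2,0)$, namely the projections of the roots. Hence both arrangements are arithmetic: they are locally finite and consist of finitely many $\Gamma_T$-orbits of hyperplanes.

Since $\omega_0\notin\calH_\infty$, no root of $L$ belongs to $S$. The definitions now give
\begin{equation}
\label{eq: stratum}
\DD_T-\calH_T=\{\omega\in\DD\mid L(\omega)=L\},\qquad \DD_T\cap\calH_\infty=\calH_T^*\subset\calH_T .
\end{equation}

Call a marking $\phi$ of $Z$ \emph{adapted} if $\phi(\Delta_Z)=\Delta$. Locally on $\PP\calV_T$, the surfaces $X_Z$ form a smooth family in which $H_Z$ and $\Delta_Z$ are locally constant. Parallel transport from $Z_0$ therefore gives every sextic of type $T$ an adapted marking, which is unique up to $G_T$. Its period lies in $\DD_T-\calH_T$ by \eqref{eq: roots} and \eqref{eq: stratum}. This defines the holomorphic map
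\[
\Prd_T\colon\calM_T\to\Gamma_T\bs(\DD_T-\calH_T),\qquad\text{with}\qquad \pi_T\circ\Prd_T=\Prd\circ j_T .
\]

\subsection{Bijectivity}

\begin{thm}
\label{thm: open}
The map $\Prd_T\colon\calM_T\to\Gamma_T\bs(\DD_T-\calH_T)$ is biholomorphic.
\end{thm}

\begin{lem}
\label{lem: Weyl}
The map $\pi_T$ is injective on $\Gamma_T\bs(\DD_T-\calH_T)$.
\end{lem}
\begin{proof}
Suppose $g\omega=\omega'$ with $g\in\Gamma$ and $\omega,\omega'\in\DD_T-\calH_T$. Then $gL=L$ by \eqref{eq: stratum}, so $g\Delta$ is a base of $L$. Choose a product $w$ of reflections in roots of $L$ with $wg\Delta=\Delta$. These reflections act on $\Lambda$ and fix $H$ and $Q$ pointwise. Thus $wg\in G_T$ and $wg\omega=\omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: open}]
The map $\Prd_T$ is injective because $\Prd\circ j_T$ is injective on $\calM_T$.

The set $\DD_T-\calH_T$ is connected, being the complement of a proper closed analytic subset of $\DD_T$. It misses $\calH_\infty$, so Theorem \ref{thm: SL} gives a continuous map $\omega\mapsto Z_\omega=\Prd^{-1}(\Gamma\omega)$ from it to $\calM^{\ADE}$. By \eqref{eq: roots} and \eqref{eq: stratum}, every $Z_\omega$ has root lattice isomorphic to $L$. Since $Z_{\omega_0}=Z_0$, Lemma \ref{lem: connected} shows that every $Z_\omega$ has type $T$. The points $\Prd_T(Z_\omega)$ and $\Gamma_T\omega$ have the same image under $\pi_T$, so they are equal by Lemma \ref{lem: Weyl}. Hence $\Prd_T$ is surjective.

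Finally, a holomorphic bijection between irreducible normal complex spaces is biholomorphic.
\end{proof}

This is Theorem \ref{thm: main}(i), except for algebraicity, which will follow from part (ii).

\section{GIT and Looijenga Compactifications}
\label{sec: compactification}

\subsection{Review of the Arithmetic Compactifications}
\label{subsec: review}

We write $\calL$ for the automorphic line bundle, which is induced by the tautological bundle on the domain. A section of $\calL^k$ is an invariant function $f$ on the affine cone over the domain, homogeneous of degree $-k$. Its value at $[z]$ is $f(z)z^{\otimes k}$. The bundle $\calL$ extends to an ample $\QQ$-line bundle on the Baily--Borel compactification \cite{BB66}. We may therefore fix an even integer $k>21$ and sections
\[
f_1,\dots,f_m\ \text{ of }\calL^k\text{ without common zero on }\overline{\Gamma\bs\DD}^{\bb}.
\]

Assume that $n=\dim\DD_T\ge2$. Let $\Gamma'\subset\Gamma_T$ be a sufficiently small neat normal subgroup of finite index, and put $Y=\Gamma'\bs\DD_T$. The rational boundary components of $\DD_T$, and the cones over them, are among those of $\DD$, since both are attached to rational isotropic subspaces \cite[\S2]{Loo03}. It is classical that $Y\to\Gamma\bs\DD$ extends in this way to a morphism of Baily--Borel compactifications, compatibly with $\calL$ (see \cite{BB66,Sat68}). Thus:
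\begin{enumerate}
\item[(B)] The $f_i$ restrict to sections of $\calL^k$ without common zero on $Y^{\bb}$.
\end{enumerate}

We next recall the definition of the Looijenga compactification from \cite[\S\S6--7, in particular Theorem 7.4]{Loo03}. A recent summary is \cite[\S2]{She26}. The construction begins with a semitoric compactification $Y^\Sigma$ of $Y$, blows up the closures of the intersections of the hyperplanes, and ends with a contraction. The hyperplanes of $\calH_T^*$ are pairwise disjoint, by Lemma \ref{lem: series}(a) below, so there is nothing to blow up. What remains is a pair of birational morphisms of normal compact spaces
\[
Y^{\bb}\xleftarrow{\ b\ }Y^{\Sigma}\xrightarrow{\ c\ }\widehat{Y},
\]
and $\overline{\Gamma_T\bs\DD_T}^{\calH_T^*}$ is the quotient of $\widehat{Y}$ by the finite group $\Gamma_T/\Gamma'$. We use three features of the construction.
\begin{enumerate}
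\item[(L1)] The closure $D\subset Y^\Sigma$ of $\Gamma'\bs\calH_T^*$ is a Cartier divisor. The map $c$ is an open embedding on $Y-D$, and sends each irreducible component of $D$ to a point.
\item[(L2)] The line bundle $(b^*\calL)(D)$ is the pullback of an ample line bundle $\widehat{\calL}$ on $\widehat{Y}$.
\item[(L3)] A general point of a divisor in $Y^\Sigma-Y$ has arbitrarily small compact coordinate neighbourhoods $\{|t|\le1\}\times B$ of the following kind. The set $B$ is a closed ball in $\CC^{n-1}$, the boundary $Y^\Sigma-Y$ is given by $t=0$, and $b^*\calL$ has a holomorphic frame which at $(t,s)=(e^{2\pi i\tau},s)$ is represented by the vector
\[
\exp(\tau N)z(s),\qquad \operatorname{Im}\tau\ge0,
\]
of the cone over $\DD_T$. Here $N$ is a nilpotent endomorphism of $Q\otimes\QQ$, and $z(s)$ is holomorphic in $s$.
\end{enumerate}
The chart in (L3) is the usual toroidal one. In the notation of \cite[\S6]{Loo03}, a boundary stratum is a divisor when its support space $V_\sigma$ is a plane. In that case $N$ spans $\wedge^2V_\sigma$, and the stratum consists of the centres of the punctured discs $\{\exp(\tau N)z\}/\exp(\ZZ N)$.

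\subsection{A Poincar\'e Series}

On the cone over $\DD$, define
\[
E(z)=\sum_{r\in S}(r,z)^{-k}.
\]
The following two facts are well known.

\begin{lem}
\label{lem: series}
\begin{enumerate}[(a)]
\item A point of $\DD$ is orthogonal to at most one pair $\pm r\in S$.
\item The sum $\sum_{r\in S}|(r,z)|^{-k}$ is bounded on every compact subset of the cone over $\DD-\calH_\infty$, and $E$ is holomorphic on that cone. Near a point of $r^\perp$, where $r\in S$, the difference $E(z)-2(r,z)^{-k}$ is holomorphic.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For $r,r'\in S$, both $r/2$ and $r'/2$ represent the nonzero element of the discriminant group of $H^\perp$. So $(r+r')/2$ lies in $H^\perp$, and its square $-1+(r,r')/2$ is even. Hence $|(r,r')|\ge2$. If both roots lie in the negative definite lattice $H^\perp\cap\omega^\perp$, this forces $r'=\pm r$.

(b) The quadratic form $x\mapsto 4|(x,z)|^2/(z,\bar z)-(x,x)$ on $H^\perp\otimes\RR$ is positive definite and depends continuously on $z$. Fix a Euclidean norm and let $z$ range over a compact subset of the cone over $\DD$. Since $(r,r)=-2$, there is an $\varepsilon>0$ such that all but finitely many $r\in S$ satisfy $|(r,z)|\ge\varepsilon\|r\|$ on this subset. As $k$ exceeds the rank $21$ of $H^\perp$, the series converges absolutely and uniformly there once finitely many terms are removed. The assertions follow from this and (a).
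\end{proof}

The function $E$ is $\Gamma$-invariant and homogeneous of degree $-k$. So we have a holomorphic map
\[
\Phi=[E:f_1:\dots:f_m]\colon\Gamma\bs(\DD-\calH_\infty)\to\PP^m ,
\]
which does not depend on $T$.

\begin{prop}
\label{prop: finite}
If $\dim\DD_T\ge2$, the map $\Phi\circ\pi_T$ on $\Gamma_T\bs(\DD_T-\calH_T^*)$ extends to a finite morphism
\[
\Phi_T\colon\overline{\Gamma_T\bs\DD_T}^{\calH_T^*}\to\PP^m .
\]
In particular, taking for $T$ the type of smooth sextics, $\Phi$ extends to a finite morphism on $\overline{\Gamma\bs\DD}^{\calH_\infty}$.
\end{prop}
\begin{proof}
We show that $E,f_1,\dots,f_m$ restrict to sections of $\widehat{\calL}^k$ without common zero on $\widehat{Y}$.

The restriction of $E$ is $\Gamma_T$-invariant, since elements of $\Gamma_T$ lift to $\Gamma$. If $r\in S$ and $r^\perp$ meets $\DD_T$, then the projection of $r$ to $Q^\vee$ has negative square, so $(r,z)$ vanishes to first order along $r^\perp\cap\DD_T$. By \eqref{eq: stratum} and Lemma \ref{lem: series}(b), $E$ is therefore a holomorphic section of $\calL^k(kD)$ over $Y$, and as such it has no zero on $D\cap Y$.

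Consider a general point of a divisor in $Y^\Sigma-Y$. It does not lie on $D$, so we can choose a neighbourhood as in (L3) which misses $D$. For $r\in S$ and $s\in B$, the function
\[
p(\tau)=\bigl(r,\exp(\tau N)z(s)\bigr)
\]
is a polynomial, because $N$ is nilpotent. It has no zero with $\operatorname{Im}\tau\ge0$, because the neighbourhood misses $D$ and $\DD_T\cap\calH_\infty=\calH_T^*$. Factoring $p$ into linear factors gives $|p(x+iy)|\ge|p(x)|$ for real $x$ and $y\ge0$. Summing over $r$, we get
\[
\bigl|E\bigl(\exp((x+iy)N)z(s)\bigr)\bigr|\le\sum_{r\in S}\bigl|\bigl(r,\exp(xN)z(s)\bigr)\bigr|^{-k}.
\]
The right side is bounded for $(x,s)\in[0,1]\times B$, by Lemma \ref{lem: series}(b). So $E$ is bounded in the frame of (L3), and extends across $t=0$. Since $Y^\Sigma$ is normal, $E$ extends to a section of $(b^*\calL)^k(kD)=c^*\widehat{\calL}^k$ on all of $Y^\Sigma$.

By (B), the $f_i$ are sections of the same bundle, with no common zero outside $D$. All these sections descend to $\widehat{Y}$, because $c$ is proper and birational and $\widehat{Y}$ is normal. Each component of $D$ meets $Y$ and is contracted to a point, so $c(D)=c(D\cap Y)$. Hence $E$ has no zero on $c(D)$.

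The sections thus define a morphism $\widehat{Y}\to\PP^m$. It is finite because $\widehat{\calL}$ is ample. It is invariant under $\Gamma_T/\Gamma'$, so it descends to the required $\Phi_T$.
\end{proof}

\subsection{Comparison of the Two Compactifications}

\begin{proof}[Proof of Theorem \ref{thm: main}(ii)]
Put $Y_1=\widehat{\calM}_T$ and $Y_2=\overline{\Gamma_T\bs\DD_T}^{\calH_T^*}$. These are irreducible normal projective varieties. By Theorem \ref{thm: open}, $\Prd_T$ is a biholomorphism between their Zariski open subsets $U_1=\calM_T$ and $U_2=\Gamma_T\bs(\DD_T-\calH_T)$. Let $n$ be the common dimension. If $n\le1$, the $Y_i$ are points or compact Riemann surfaces, and $\Prd_T$ extends to an isomorphism by filling in the punctures.

Let $n\ge2$. By Theorem \ref{thm: SL} and Proposition \ref{prop: finite}, the morphisms
\[
\Phi\circ\Prd\circ j_T\colon Y_1\to\PP^m,\qquad \Phi_T\colon Y_2\to\PP^m
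\]
are finite. So $W=Y_1\times_{\PP^m}Y_2$ is finite over both factors, and $\dim W\le n$. Diagram \eqref{diagram} commutes because $\pi_T\circ\Prd_T=\Prd\circ j_T$. The graph of $\Prd_T$ is therefore an irreducible closed analytic subset of dimension $n$ in the algebraic set $W\cap(U_1\times U_2)$. It must be an irreducible component of this set, so it is algebraic. Its closure in $W$ is finite and birational over each of the normal varieties $Y_1$ and $Y_2$, hence isomorphic to both. This closure is the graph of an isomorphism extending $\Prd_T$.
\end{proof}

In particular $\Prd_T$ is algebraic, which completes the proof of Theorem \ref{thm: main}(i).

\begin{rmk}
It follows that $\pi_T$ extends to the finite morphism $\Prd\circ j_T\circ\Prd_T^{-1}$ between the Looijenga compactifications, and that this morphism normalizes its image. So the case of functoriality which is an input in \cite{YZZ25} is a consequence here.
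\end{rmk}

\section{Comparison of Orbifold Structures}
\label{sec: orbifold}

The orbifolds in Theorem \ref{thm: main}(iii) are the quotient stacks $[\PGL(3)\bs\PP\calV_T]$ and $[P\Gamma_T\bs(\DD_T-\calH_T)]$. Their isotropy groups are the full stabilizers.

\subsection{A Fixed Point Count}

\begin{lem}
\label{lem: Lefschetz}
Let $Z$ be a sextic with $\mu\le15$. An isometry $g$ of $H^2(X_Z,\ZZ)$ which fixes $H_Z$, preserves $\Delta_Z$ and is the identity on $Q_Z$ is the identity.
\end{lem}
\begin{proof}
The isometry $g$ is determined by a permutation of $\Delta_Z$, so it has finite order. By Lemma \ref{lem: K3}(c), it is induced by an automorphism $\sigma$ of $X_Z$ of finite order, which fixes the holomorphic $2$-form.

Suppose $\sigma\ne1$. At a fixed point $x$, the automorphism $\sigma$ is linearizable, with eigenvalues $\lambda_x,\lambda_x^{-1}$ for a root of unity $\lambda_x\ne1$. So the fixed points are nondegenerate, and their number $\nu$ is finite. The holomorphic Lefschetz formula \cite{AB68} gives
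\[
2=\sum_x\frac{1}{|1-\lambda_x|^2}\ge\frac{\nu}{4}.
\]
On the other hand, $g$ is the identity on $L_Z^\perp$, which has rank $22-\mu$, and it permutes a basis of $L_Z$. The topological Lefschetz formula gives
\[
\nu=2+\operatorname{tr}(g)\ge24-\mu\ge9 .
\]
The two inequalities contradict each other.
\end{proof}

For a nodal sextic, $\mu$ is the number of nodes. If the curve has $l\le6$ components, of geometric genera $g_1,\dots,g_l$, the genus formula gives $\mu=9+l-\sum g_i\le15$. So the lemma applies to every nodal type.

\subsection{Marked Sextics}

\begin{proof}[Proof of Theorem \ref{thm: main}(iii)]
Let $\calN$ be the set of pairs $(Z,\pm\psi)$, where $Z\in\PP\calV_T$ and $\psi\colon Q_Z\to Q$ is the restriction of an adapted marking. Parallel transport makes $\calN\to\PP\calV_T$ a principal $P\Gamma_T$-covering, so $\calN$ is a complex manifold.

An element $a\in\PGL(3)$ lifts to two isomorphisms $X_Z\to X_{aZ}$. They differ by $\iota$, so their actions on $Q_Z$ differ by a sign, by Lemma \ref{lem: K3}(b). Hence $\PGL(3)$ acts on $\calN$, commuting with $P\Gamma_T$. The action is proper because it is proper on $\PP\calV_T$. It is also free. Indeed, if $a$ fixes $(Z,\pm\psi)$, then one of its lifts acts trivially on $Q_Z$. This lift is the identity by Lemma \ref{lem: Lefschetz} and the uniqueness in Lemma \ref{lem: K3}(c), so $a=1$.

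Thus $\PGL(3)\bs\calN$ is a complex manifold, and periods give a $P\Gamma_T$-equivariant holomorphic map
\[
\PGL(3)\bs\calN\to\DD_T-\calH_T .
\]
This map is surjective by Theorem \ref{thm: open}. It is injective by Lemma \ref{lem: K3}(c), applied to $\phi'^{-1}\phi$ for two adapted markings $\phi,\phi'$ with the same period. Hence it is biholomorphic, and
\[
[\PGL(3)\bs\PP\calV_T]\cong[(\PGL(3)\times P\Gamma_T)\bs\calN]\cong[P\Gamma_T\bs(\DD_T-\calH_T)].
\]
On orbit spaces this isomorphism is $\Prd_T$.
\end{proof}

\section{An Example with Milnor Number Sixteen}
\label{sec: example}

The bound in Theorem \ref{thm: main}(iii) cannot be raised. The family showing this appears in Degtyarev's classification of stable symmetries of irreducible sextics \cite{Deg08b}.

Write $H^\perp\cong U^2\oplus E_8^2\oplus\langle-2\rangle$. A very general $\omega\in\DD$ orthogonal to $E_8^2$ has $L(\omega)=E_8^2$. The roots of this lattice have divisibility one, so $\omega\notin\calH_\infty$. By Theorem \ref{thm: SL}, $\omega$ is the period of a sextic with root lattice $E_8^2$. Let $T$ be its type, so that $\mu=16$ and $\dim\DD_T=3$.

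For every $Z$ of type $T$, the lattice $L_Z$ is unimodular, hence an orthogonal direct summand of $H^2(X_Z,\ZZ)$. The exchange of the two Dynkin diagrams therefore extends by the identity on $L_Z^\perp$. By Lemma \ref{lem: K3}, it is induced by an automorphism of $X_Z$ different from $1$ and $\iota$, which covers a nontrivial element of $\PGL(3)$ preserving $Z$.

So every point of $\calM_T$ has a nontrivial isotropy group. However, $P\Gamma_T$ acts faithfully on $\DD_T$, and a very general point has trivial stabilizer. The two orbifolds are not isomorphic.

\end{document}
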